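\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Atom-dimer $p$-wave resonances and fermionic trimers in arbitrary confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a transverse confinement of arbitrary shape can bind two identical fermions of mass $M$ and an atom of mass $m$ into a $p$-wave trimer. All transverse modes and the finite width of the Feshbach resonance are retained. The answer is set by one mass ratio, equal to 1 in a tube and to the two-dimensional critical value, about 3.33, in a layer. At or below this ratio no trap produces the trimer. Above it, every trap that holds both species has an atom-dimer resonance, which we locate between two bounds involving only two-body probabilities. The bounds merge for narrow Feshbach resonances in harmonic traps of equal frequency. At any mass ratio above the same value, a suitably shaped potential for the light atom produces infinitely many trimers. This lowers the known thresholds for confinement-induced $p$-wave towers, 6.35 in a layer and 2.06 in a tube, to their smallest possible values.
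\end{abstract}

\maketitle

Fermi mixtures with unequal masses offer a route to strong $p$-wave interactions that avoids the losses of atomic $p$-wave Feshbach resonances. A heavy atom and a weakly bound heavy-light dimer interact by exchanging the light atom, and this force is attractive in odd partial waves. The attraction has been observed in the $^{40}$K-$^6$Li mixture \cite{Jag}, and resonant Dy-K and Cr-Li mixtures have widened the choice of the mass ratio $\alpha=M/m$ \cite{DyK,CrLi}. In free space the exchange binds a trimer for $\alpha>8.17$ \cite{KM}. Levinsen, Tiecke, Walraven, and Petrov \cite{LTWP} found that the K-K-Li system, with $\alpha=6.64$, can nevertheless be brought to resonance and bound by a quasi-2D confinement. They computed the trimer threshold for two harmonic traps as a function of the length $R^*$, which is inversely proportional to the width of the Feshbach resonance (see also Ref.~\cite{LP}).

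In strictly two dimensions the trimer appears at $\alpha_2\approx3.33$ \cite{PP}, and in one dimension at $\alpha_1=1$ \cite{KMS}. Levinsen and Parish \cite{LPar} followed the crossover from 2D to 3D numerically for equal trap frequencies. They noted that excited transverse modes act on a shallow dimer like a closed channel. Effective low-dimensional two-channel models have since been solved numerically for finite $R^*$ \cite{Liu} and for unequal frequencies in both geometries \cite{ShiCui}. If the light atom is left free, Nishida and Tan \cite{NT} showed that there is an Efimov tower of trimers for $\alpha>6.35$ in a layer and $\alpha>2.06$ in a tube. Analytic conditions for the absence of trimers are available in free space \cite{BMO,KM22}. These works leave open how much can be gained by changing the shape of the confinement, which can be chosen separately for each species.

In this Letter we answer this question analytically for $d=2$ (layer) and $d=1$ (tube) free directions. By a trimer we mean a state below the atom-dimer continuum that is odd under inversion of the free coordinates. We show that (i) for $\alpha\le\alpha_d$ there is no trimer in any trap, for any scattering length $a$ and any $R^*$. For $\alpha>\alpha_d$ we show that (ii) in every trap holding both species, and for every $R^*>0$, a trimer crosses the atom-dimer threshold at a detuning that can be bracketed by solving the two-body problem. Finally, (iii) for $\alpha>\alpha_d$ and any given $a$ and $R^*$ there is a trap with infinitely many trimers. All three results follow from an exact decomposition of the confined problem into $d$-dimensional ones.

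We use the zero-range model of Refs.~\cite{LTWP,Petrov04}, with the energy-dependent scattering length $\tilde a^{-1}=a^{-1}+2\mu R^*E_c$. Here $\mu$ is the heavy-light reduced mass and $E_c$ is the collision energy. If $R^*=0$ we assume $\alpha<13.6$ and take the regular three-body solution. We set $\hbar=2\mu=1$ and write
\[
\beta=\frac{\alpha}{1+\alpha},\qquad \sigma=1-\beta^2,\qquad \int_p=\int\frac{d^dp}{(2\pi)^d}.
\]
The transverse potentials are bounded from below, and that of the heavy atoms is confining. The transverse modes are $\phi_n(z)$ with energies $\epsilon_n$ for a heavy atom and $\chi_j(z)$ with energies $e_j$ for the light one, where $\epsilon_0=e_0=0$. In a tube $z$ has two components. Sums over $j$ include the continuous spectrum, if there is one.

Consider first two atoms with zero total momentum. The coefficient $u(z)$ of the short-distance singularity of their wavefunction obeys $D(E)u=0$, where
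\[
D(E)=\frac{R^*(h_c-E)-a^{-1}}{4\pi}-\sum_{nj}\int_k\frac{|v_{nj}\rangle\langle v_{nj}|}{k^2+\epsilon_n+e_j-E}.
\]
Here $v_{nj}=\phi_n\chi_j$, the operator $h_c$ is the transverse Hamiltonian of the closed-channel molecule, and the usual energy-independent ultraviolet subtraction is implied. The subtraction drops out of the difference
\begin{equation}\label{diff}
D(E-x)-D(E)=\frac{R^*x}{4\pi}+\sum_{nj}\Lambda_{\epsilon_n+e_j-E}(x)\,|v_{nj}\rangle\langle v_{nj}|,
\end{equation}
where
\[
\Lambda_s(x)=\begin{cases}\ln(1+x/s)/4\pi, & d=2,\\ [s^{-1/2}-(s+x)^{-1/2}]/2, & d=1.\end{cases}
\]
The function $\Lambda_s$ is increasing and concave, so that $\Lambda_s(x)\le w_sx$. The initial slope is $w_s=1/(4\pi s)$ in a layer and $w_s=1/(4s^{3/2})$ in a tube.

Let $-b$ be the bottom of the two-body spectrum, so that $D(E)>0$ for $E<-b$. The dimer at $E=-b$ occupies the open channel $(n,j)$ and the closed channel with probabilities
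\begin{equation}\label{prob}
P_{nj}=w_{b+\epsilon_n+e_j}|\langle v_{nj}|u\rangle|^2,\qquad P_c=\frac{R^*}{4\pi}\langle u|u\rangle,
\end{equation}
where $u$ is normalized so that they add up to one. We also need
\begin{equation}\label{B}
B=\sum_{nj}w_{b+\epsilon_n+e_j}|v_{nj}\rangle\langle v_{nj}|,\quad P_+=\frac{\|B\|}{\|B\|+R^*/4\pi}.
\end{equation}
Thus $P_+$ is the largest total open-channel probability that any amplitude $u$ can have at this energy, and $P_{00}\le P_+\le1$.

For three atoms the amplitude is $f_n({\bf p},z)$, where $n$ and ${\bf p}$ are the mode and momentum of the spectator. With heavy-atom momenta ${\bf p}$ and ${\bf q}$ the kinetic energy along the free directions is $p^2+q^2+2\beta{\bf pq}=({\bf q}+\beta{\bf p})^2+\sigma p^2$. Expanding the free Green function in transverse modes turns the integral equation of Ref.~\cite{LTWP} into $A(E)f=0$, with the quadratic form
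\begin{eqnarray}\label{A}
A[f]&=&\sum_n\int_p\langle f_n|D(E-\epsilon_n-\sigma p^2)|f_n\rangle\nonumber\\
&&+\sum_{nn'j}\int_p\int_q\frac{F^*_{nn'j}({\bf p})F_{n'nj}({\bf q})}{s+p^2+q^2+2\beta{\bf pq}}.
\end{eqnarray}
Here $F_{nn'j}=\langle v_{n'j}|f_n\rangle$ and $s=\epsilon_n+\epsilon_{n'}+e_j-E$. We use two standard facts. The three-body continuum starts at $-b$. Below it, the number of levels under $E$ equals the number of negative eigenvalues of $A(E)$, which decreases with $E$ (the Birman-Schwinger principle).

Let us begin with a single channel. For functions $F({\bf p})$ and $F'({\bf p})$ odd in ${\bf p}$ we define
\begin{eqnarray*}
&&T[F]=\int_p\sigma p^2|F|^2,\qquad L_s[F]=\int_p\Lambda_s(\sigma p^2)|F|^2,\\
&&X_s(F,F')=\int_p\int_q\frac{F^*({\bf p})F'({\bf q})}{s+p^2+q^2-2\beta{\bf pq}},
\end{eqnarray*}
and $X_s[F]=X_s(F,F)$. The exchange term in Eq.~(\ref{A}) is a sum of terms $-X_s$. Only the odd part of the kernel of $X_s$ contributes, and it equals
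\begin{equation}\label{sinh}
\int_0^\infty d\tau\,e^{-\tau(s+p^2+q^2)}\sinh(2\tau\beta\,{\bf pq}).
\end{equation}
Each power of ${\bf pq}$ is a positive semidefinite kernel. Hence $X_s[F]$ is a power series in $\beta$ with nonnegative coefficients. We now introduce
\begin{equation}\label{r}
r(\alpha)=\sup_F\frac{X_s[F]-L_s[F]}{w_sT[F]},\qquad P_*=\frac1{1+r}.
\end{equation}
Rescaling momenta by $\sqrt s$ shows that $r$ {\it does not depend on} $s$. Moving $F$ to large momenta shows that $r\ge0$. Since $L_s\le w_sT$, we also have
\begin{equation}\label{XT}
0\le X_s\le(1+r)w_sT.
\end{equation}
We find below that $r$ is finite, so any $F$ with finite $T$ can be approximated by bounded functions supported in a shell $0<p_1<p<p_2$. In a layer the supremum can be restricted to angular momentum $|\ell|=1$, because the angular integration of Eq.~(\ref{sinh}) gives Bessel functions $0\le I_{|\ell|}\le I_1$.

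The form $L_b-X_b$ describes the strictly $d$-dimensional zero-range problem at its atom-dimer threshold. That problem therefore has a trimer exactly when $r>0$. For fixed $F$ the difference $X_s-L_s$ is convex in $\beta$ and negative at $\beta=0$. It follows that $\sigma r$ is convex in $\beta$, and that there is a single critical ratio $\alpha_d$ with $r=0$ for $\alpha\le\alpha_d$ and $r>0$ for $\alpha>\alpha_d$.

For $d=1$ we can bound $r$ in closed form. Set $s=1$ and take $F_0=1/[p(1+p^2)]$, the threshold solution of the integrable equal-mass problem \cite{McGuire}. With $\gamma=\sqrt{1+\sigma p^2}$ the kernel of $X_1$ is the Lorentzian $1/[(q-\beta p)^2+\gamma^2]$, and the integration over $q$ gives
\[
(X_1F_0)(p)=\frac{\beta p}{2\gamma}\left[\frac1{1+p^2}-\frac1{p^2+2+2\gamma}\right].
\]
Subtracting $\Lambda_1F_0=(\gamma-1)F_0/2\gamma$ leaves $\rho\,\sigma p^2F_0/4$, where
\begin{equation}\label{rho}
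\rho(p)=\frac{2(\alpha-1)}{p^2+2+2\gamma}\left(\frac1{1+\beta}+\frac1\gamma\right).
\end{equation}
Writing a general odd function as $F=F_0h$ we obtain
\begin{equation}\label{gs}
X_1-L_1=\frac\sigma4\int_p\frac{\rho|h|^2}{(1+p^2)^2}-\frac12\int_p\int_qJ\,|h(p)-h(q)|^2 .
\end{equation}
Here $J$ is the odd part of the kernel multiplied by $F_0(p)F_0(q)$, and it obeys $J\ge2\beta(1+p^2)^{-3}(1+q^2)^{-3}$. The denominator $w_1T$ is the first term of Eq.~(\ref{gs}) with $\rho$ replaced by 1.

For $\alpha\le1$ we have $\rho\le0$ and thus $r=0$. For $\alpha>1$ Eq.~(\ref{gs}) gives $\bar\rho\le r\le\rho(0)$, where the bar is the average with weight $(1+p^2)^{-2}$. The inequalities $\beta<1$ and $\gamma\le\sqrt{1+p^2}$ imply $\rho\ge\frac34(\alpha-1)/(1+p^2)$, and the average of $1/(1+p^2)$ is $3/4$. We recover $\alpha_1=1$ and find
\begin{equation}\label{r1}
\tfrac9{16}(\alpha-1)\le r\le\tfrac56(\alpha-1)\qquad(d=1).
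\end{equation}

The bound $r\ge\bar\rho$ becomes exact for $\alpha\to1$. Indeed, $\rho$ is at most a constant times $(\alpha-1)/(1+p^2)$. If Eq.~(\ref{gs}) is positive, the relative variance of $h$ in the weight $(1+p^2)^{-3}$ is therefore $O(\alpha-1)$. After normalization $h\to1$ in this weight. The first term of Eq.~(\ref{gs}), divided by $\alpha-1$, then tends to its value for $h=1$, while by Fatou's lemma the limit of $T$ is no smaller than for $h=1$. Evaluating $\bar\rho$ at $\beta=1/2$ with $\gamma=\cosh\theta$ gives
\begin{equation}\label{slope}
\frac r{\alpha-1}\to\frac{3\sqrt3}{4\pi}\int_{-\infty}^\infty\frac{(\gamma+\frac32)\,d\theta}{(\gamma-\frac12)^2(\gamma+\frac12)^3(\gamma+1)}=\frac23 .
\end{equation}

For $d=2$ we set $s=1$ and use the trial function $F=e^{i\varphi}e^{-p^2/t}/p$. Integrating the series of $I_1$ in Eq.~(\ref{sinh}) term by term yields
\[
X_1[F]=-\frac1{16\pi^2\beta}\int_0^\infty\frac{d\tau}\tau e^{-\tau}\ln\left[1-\frac{\beta^2\tau^2}{(\tau+1/t)^2}\right].
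\]
In terms of $\Phi(t)=\int_0^\infty d\tau\,e^{-\tau}\ln(1+t\tau)/\tau$ we have $L_1=\Phi(\sigma t/2)/16\pi^2$, while $w_1T=\sigma t/32\pi^2$. Thus, for any $t>0$,
\begin{equation}\label{r2low}
r\ge\frac2{\sigma t}\left[\frac{2\Phi(t)-\Phi(t-\beta t)-\Phi(t+\beta t)}\beta-\Phi\Big(\frac{\sigma t}2\Big)\right].
\end{equation}
For $t=2$ the right-hand side is already positive at $\alpha=4$, where it equals $0.10$.

An upper bound follows from convexity. At $\beta=1$ the form $L_1$ vanishes and $X_1$ is the local potential $K_0(R)/2\pi$. There $\sigma r=2\lambda$, where $\lambda$ is the largest eigenvalue of $(-\nabla^2)^{-1}K_0$ for $|\ell|=1$. The radial Green function is $R_</2R_>$, and the trace of the squared operator gives
\[
\lambda^2\le\frac12\int_0^\infty\frac{dR}RK_0(R)\int_0^Rdx\,x^3K_0(x)=\frac{\pi^2-9}{12}.
\]
The convex function $\sigma r$ lies below its chord between the critical point and $\beta=1$. For $\alpha>\alpha_2$ this reads
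\begin{equation}\label{r2up}
r\le\sqrt{\frac{\pi^2-9}3}\;\frac{\alpha-\alpha_2}{1+\beta}\qquad(d=2).
\end{equation}

We now return to the confined problem. Applying Eq.~(\ref{diff}) with $x=\sigma p^2$ to the first line of Eq.~(\ref{A}) we obtain, for odd $f$, the identity
\begin{eqnarray}\label{dec}
A[f]&=&\sum_n\int_p\langle f_n|D(E-\epsilon_n)|f_n\rangle+\frac{R^*}{4\pi}T[f]\nonumber\\
&&+\sum_{nn'j}\big\{L_s[F_{nn'j}]-X_s(F_{nn'j},F_{n'nj})\big\},
\end{eqnarray}
where $T[f]=\sum_n\int_p\sigma p^2\langle f_n|f_n\rangle$. The same $s$ enters $L_s$ and $X_s$, and it is symmetric in $n$ and $n'$. Each set of three transverse modes thus contributes a $d$-dimensional threshold problem with its own energy scale, and $r$ is the same for all of them.

Since $X_s$ is nonnegative, $2|X_s(F,F')|\le X_s[F]+X_s[F']$. The second line of Eq.~(\ref{dec}) is therefore at least
\[
\sum_{nn'j}(L_s-X_s)[F_{nn'j}]\ge-r\sum_{nn'j}w_sT[F_{nn'j}].
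\]
For $E<-b$ the first term of Eq.~(\ref{dec}) is strictly positive. If $r=0$, then $A[f]>0$ and there is no trimer. This proves statement (i), including the case of an unconfined light atom. If $r>0$, we use $w_s\le w_{b+\epsilon_{n'}+e_j}$ to get
\[
A[f]>\big(R^*/4\pi-r\|B\|\big)\,T[f],
\]
which excludes a trimer whenever $P_+\le P_*$.

For the converse, let the lowest level of the light atom be isolated. Set $E=-b$ and choose $f_n=\delta_{n0}F({\bf p})u(z)$ with the exact dimer amplitude $u$. The first term of Eq.~(\ref{dec}) vanishes. Exchange occurs only for $n=n'=0$, and every such term is attractive. In the excited channels we drop it and use $L_s\le w_sT$. With Eq.~(\ref{prob}) this gives
\begin{equation}\label{trial}
A[f]\le(1-P_{00})T[F]-P_{00}\frac{X_b[F]-L_b[F]}{w_b}.
\end{equation}
If $rP_{00}>1-P_{00}$, the right-hand side is negative for some $F$, and $A[f]$ stays negative slightly below threshold. We arrive at the criterion
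\begin{equation}\label{crit}
\begin{array}{lcl}
P_{00}>P_*&\Rightarrow&\text{there is a trimer},\\[2pt]
P_+\le P_*&\Rightarrow&\text{there is no trimer}.
\end{array}
\end{equation}
The trap and the interaction enter only through the two-body quantities $P_{00}$ and $P_+$, whereas $P_*$ depends only on $\alpha$ and $d$. In a layer the trimer so obtained has $|\ell|=1$.

Both cases of Eq.~(\ref{crit}) occur in every such trap when $\alpha>\alpha_d$ and $R^*>0$. To see this, note that the kernel of $B$ is the product of the two transverse imaginary-time propagators, integrated with the weight $\tau e^{-b\tau}(4\pi\tau)^{-d/2}$. The potentials are bounded from below, so this product is at most $e^{C\tau}$ times its free-space value, for some constant $C$. Hence $\|B\|\le1/(8\pi\sqrt{b-C})$ for $b>C$. For $1/a\to+\infty$ we have $b\to\infty$ and $P_+\to0$, and there is no trimer.

In the opposite limit, consider the lowest eigenvalue $\nu(b)$ of $D(-b)+1/4\pi a$, which fixes the dimer energy through $\nu(b)=1/4\pi a$. By Eq.~(\ref{diff}) it is increasing and concave, and the lowest channel drives it to $-\infty$ as $b\to0$. Its derivative, $\langle u|B+R^*/4\pi|u\rangle/\langle u|u\rangle$, must then diverge. The excited channels contribute a bounded amount to this derivative, because they are separated by a gap and their weights $w$ are within a constant factor of those at a fixed $b>C$. Thus $P_{00}\to1$ for $1/a\to-\infty$, and the trimer is bound. At some intermediate detuning its binding energy vanishes, which is the atom-dimer resonance. There $P_{00}\le P_*\le P_+$. This proves statement (ii).

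The same mechanism can be used repeatedly to prove statement (iii). A dimer that already binds trimers can serve as the closed channel for a new, slightly lower transverse mode of the light atom. We fix $\alpha>\alpha_d$, $a$, and $R^*$, and no longer reset $e_0$ to zero. We put the heavy atoms in a hard-wall box and the light atom in a wider box containing it, to which we attach further boxes one by one along one transverse direction.

Denote by $E_k$ and $A_k$ the dimer energy and the three-body form after $k$ boxes have been attached. Suppose that, for some $\delta_k>0$, the form $A_k(E_k-\delta_k)$ is negative definite on a $k$-dimensional space $W_k$. Its elements are odd, are supported in a momentum shell, and have the spectator in $\phi_0$. This holds trivially for $k=0$. Replace the last wall by a barrier $V\delta(z-z_k)$ and place behind it a new box whose ground level, in isolation, is $E_k-\eta$. We take $\eta>0$ smaller than $\delta_k/4$ and than the excitation gaps of the new box and of the heavy atom.

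For $V\to\infty$ the two-body Green operator converges in norm to that of two decoupled systems. One is the previous trap, and the other is a noninteracting pair with the light atom in the new box. Below $E_k$ their spectrum consists only of the lowest channel of the latter, which starts at $E_k-\eta$. The dimer exists at every finite $V$ and must concentrate in this channel. Hence
\[
E_{k+1}\to E_k-\eta,\quad b\to0,\quad P_{00}\to1,\quad\|v_{00}\|\to0,
\]
where $b$ and the mode labels refer to the new trap. All other channels have $s\ge\eta/2$ at large $V$. Lowering a wall increases the free Green operator, so $A_{k+1}(E)\le A_k(E)$. Consequently $A_{k+1}(E_{k+1})\le A_k(E_k-\delta_k)$, and the new form is negative definite on $W_k$ uniformly in large $V$.

Now choose a shell-supported $F$ with $T[F]=1$ and $X_1[F]-L_1[F]=\kappa w_1>0$, and put
\[
g_n=\delta_{n0}\,b^{-(d+2)/4}F({\bf p}/\sqrt b)\,u(z).
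\]
By Eq.~(\ref{trial}), $A_{k+1}[g]\le1-P_{00}-\kappa P_{00}\to-\kappa$. It remains to show that $g$ decouples from every $f\in W_k$. Their supports are disjoint for small $b$, so only the exchange terms with $n=n'=0$ connect them. Completeness of the $\chi_j$ gives $\sum_j|v_{0j}\rangle\langle v_{0j}|=\phi_0^2(z)$. By the Cauchy-Schwarz inequality and Eq.~(\ref{XT}), the terms with $j\ne0$ add up in modulus to at most
\[
(1+r)\big\{(1-P_{00})\,w_{\eta/2}\,T[f]\,\max\phi_0^2\big\}^{1/2}\to0 .
\]
The term with $j=0$ is at most $\{(1+r)X_b[\langle v_{00}|f_0\rangle]\}^{1/2}$. It also tends to zero, since $v_{00}\to0$ and the kernel of $X_b$ stays bounded on the support of $f$.

For a large but finite $V$ the form $A_{k+1}(E_{k+1})$ is therefore negative definite on the span $W_{k+1}$ of $W_k$ and $g$, and $0<E_k-E_{k+1}<\delta_k/2$. By continuity it remains so at $E_{k+1}-\delta_{k+1}$ for some $\delta_{k+1}<\delta_k/2$. This completes the induction, and a chain with $k$ added boxes has at least $k$ trimers.

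In the infinite chain the two-body spectrum starts at $E_\infty=\lim E_k$, because states occupying finitely many boxes are dense in the energy norm. Our choices ensure that $E_\infty>E_k-\delta_k$, and $A_\infty\le A_k$ at the latter energy. There are thus at least $k$ trimers for every $k$, which proves (iii). The lowest level of the light atom also tends to $E_\infty$, so the pair ends up at its dissociation threshold, as in the Efimov effect. By (i), no trap can do this at a smaller mass ratio. In a related spirit, shaping the density of states by lattice hopping has recently been proposed as a way to change Efimov scaling laws \cite{DOS}.

For experiments the most relevant case is a harmonic trap with a common frequency $\Omega$. The center-of-mass motion then separates, and $P_+=1-P_c$ is the open-channel fraction of the dimer. Let $l=1/\sqrt{\mu\Omega}$. The relative oscillator mode with energy $2k\Omega$ has density $\binom{2k}k4^{-k}/\sqrt\pi l$ at the origin in a layer and $1/\pi l^2$ in an axially symmetric tube. By Eq.~(\ref{prob}) the weights of the lowest, excited, and closed channels are in the ratio $y:c':x$ with $0<c'<c$, where
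\[
\begin{array}{llll}
d=2:&y=\Omega/b,&c=\ln2,&x=2\sqrt\pi R^*/l,\\[2pt]
d=1:&y=(2\Omega/b)^{3/2},&c=\zeta(3/2),&x=8R^*/l.
\end{array}
\]
Equation (\ref{crit}) confines the resonance to the interval
\begin{equation}\label{harm}
x/r-c\le y\le(x+c)/r .
\end{equation}
Its relative width vanishes as $l/R^*$ for a narrow Feshbach resonance. The dimer binding energy at the atom-dimer resonance is then
\begin{equation}\label{narrow}
\frac b\Omega\simeq\frac{rl}{2\sqrt\pi R^*}\ \ (d=2),\quad\frac b\Omega\simeq\frac12\left(\frac{rl}{R^*}\right)^{2/3}(d=1).
\end{equation}
For two isotopes of nearly equal mass in a tube, Eq.~(\ref{slope}) makes this fully explicit: $b\simeq2\Omega[(\alpha-1)l/12R^*]^{2/3}$.

As an example, take K-K-Li in a layer. For $t=2$ the four values of $\Phi$ in Eq.~(\ref{r2low}) are, in order, $1.2663$, $0.2354$, $1.9566$, and $0.2213$, so that $r>0.69$. Equation (\ref{r2up}) with $\alpha_2\approx3.33$ gives $r<0.96$. In any layer the trimer thus exists if 60\% of the dimer is in the lowest channel, and it is absent if $P_+\le51\%$. In a tube Eq.~(\ref{r1}) gives 24\% and 17\%, respectively.

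For the parameters of Ref.~\cite{LTWP}, $R^*=100$~nm and $\Omega=2\pi\times25$~kHz, Eq.~(\ref{harm}) places the quasi-2D resonance at $0.34<b/\Omega<1.6$. The threshold computed there, $a\approx400$~nm, corresponds to $b\approx0.6\,\Omega$, $P_{00}\approx0.47$, and $P_+\approx0.64$, in agreement with our bounds. In a tube with the same frequency the trimer is guaranteed for all $b<1.3\,\Omega$.

We end with the limits of these results. The numerical value of $\alpha_2$ is taken from Ref.~\cite{PP}, although the proofs of (i)--(iii) do not depend on it. The restriction to odd parity is necessary, since heavy fermions placed in separate layers or wires can bind with even parity at any mass ratio \cite{NT11}. The infinite chain is a proof of existence: its binding energies may fall off very rapidly, and we claim no scaling law for them. Relaxation to deep molecular states, estimated in Refs.~\cite{LTWP,LP}, lies outside our model. Within the model, a transverse confinement can induce the $p$-wave atom-dimer resonance if and only if $M/m$ exceeds $\alpha_2$ in a layer, or $M$ exceeds $m$ in a tube.

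\end{document}
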